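\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1.1in]{geometry}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{condition}{Condition}
\theoremstyle{definition}
\newtheorem{remark}[proposition]{Remark}
\numberwithin{equation}{section}
\newcommand{\Sp}{\mathbb S}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\D}{\mathbb D}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}

\begin{document}

\title{A short proof of false discovery rate control\\ for detection of peaks on the sphere}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Cheng, Cammarota, Fantaye, Marinucci and Schwartzman showed that the Benjamini--Hochberg procedure, applied to the local maxima of a needlet-filtered Gaussian field on the sphere, controls the False Discovery Rate asymptotically and has power tending to one. We give a short proof. Its main step is a bound on the two-point function of the maxima above a level, which follows from a comparison of Gaussian densities and Jensen's inequality. No covariance matrix has to be computed. The bound holds at all levels at once, so the number of sources may diverge arbitrarily slowly.

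\begin{itemize}
\item \textbf{Keywords and Phrases:} {\small Gaussian random fields; Local maxima; Mexican needlets; Kac--Rice formula; False discovery rate.}
\item \textbf{AMS Classification:} 60G15; 60G60; 62H15; 62M40
\end{itemize}
\end{abstract}

\section{Introduction}

Localized signals in a noisy image can be found by smoothing the image and testing its local maxima. This is the STEM algorithm of \cite{SGA,CS}, whose error rates were first studied on growing Euclidean domains. Motivated by point sources in maps of the Cosmic Microwave Background, Cheng, Cammarota, Fantaye, Marinucci and Schwartzman \cite{CCFMS} carried it over to the sphere, where the domain is fixed and the frequency $B^j$ of the filter grows. Their main results are asymptotic control of the False Discovery Rate (FDR) and power consistency (Theorems 5.6 and 5.11 there; we use the numbering of the arXiv version).

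The difficulty is to show that the number of maxima of the noise above a level is concentrated. In \cite{CCFMS} this takes two appendices. They compute a $12\times12$ covariance matrix, condition it, and expand the result both far from and near the diagonal, partly by computer. Among later results, \cite{AGLS} gives all the cumulants of the number of critical points, without a height restriction, and \cite{BHe} proves Poisson limits for the high maxima of stationary Euclidean fields. Neither applies directly here, since the Benjamini--Hochberg (BH) threshold is random and diverges, and the correlations may decay very slowly.

Our purpose is to give a short, self-contained proof. Let $r$ be the intensity of the maxima of the noise, and let $K_2$ be the two-point function of those with p-value below $q$. If the $2$-jets at two points have maximal correlation $\varepsilon\le1/8$, then
\begin{equation}\label{eq:key}
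K_2\le (rq)^2\,(C/q)^{4\varepsilon}.
\end{equation}
This takes a few lines and replaces the whole long-range computation. At short range, a compactness argument gives $K_2\le Cq$. The two bounds yield a law of large numbers uniform in $q$, into which the BH threshold can simply be substituted.

Several ideas are borrowed. Nazarov and Sodin \cite{NS} compared a joint covariance with multiples of its block-diagonal part inside a Kac--Rice integral, for complex zeros. We add Jensen's inequality to keep track of the level; the resulting exponent is of the kind familiar from hypercontractivity \cite{Nelson}. Splitting pairs at a distance that depends on the level goes back to Berman \cite{Berman}. At short range we use the classical divided difference method (see \cite[Section 4.2]{BMM}) and a conditional variance argument as in \cite[Chapter 8]{AW}. For the passage from uniform laws of large numbers to FDR control, see \cite{STS,LS}.

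We take the hypotheses of \cite{CCFMS} in the form in which its proof uses them. Remark \ref{rem:hyp} lists the differences from the printed ones. In particular, the exponent $\nu$ of the tolerance radius is printed as $\nu>0$, while the leakage estimate there needs $\nu>1/2$. We prove the theorems for all $\nu>1/2$. For $\nu\le1/2$ we prove them only when there are $o(j^{-25}B^{2j})$ sources of bounded amplitude and the filter has order one.

Sections \ref{S:model}--\ref{S:scheme} describe the model, the filter and the testing scheme. Section \ref{S:FDR} proves the main theorems from a second moment bound, which is established in Appendix \ref{A:var}. Appendix \ref{A:comp} is not used elsewhere. It treats small $\nu$ and sharpens the fixed-level variance bound of \cite{CCFMS}.

\section{The model}\label{S:model}

Fix $B>1$ and an integer $p\ge1$, the order of the filter; the theorems of \cite{CCFMS} are stated for $p=1$. Put $n=B^j$ and $\lambda_\ell=\ell(\ell+1)$. All statements are for large $j$. The positive constants $c,C$ may change from line to line, and never depend on $j$ or on the level $u$.

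We observe $\sum_{k=1}^N a_kh(x;t_N,\xi_k)+z(x)$ on the unit sphere $\Sp^2$. Here
\[
h(x;t,\xi)=\sum_{\ell\ge0}e^{-t\lambda_\ell}\,\frac{2\ell+1}{4\pi}P_\ell(\langle x,\xi\rangle)
\]
is the heat kernel, and $z$ is a centred isotropic Gaussian field with covariance $\sum_{\ell\ge1}C_\ell\frac{2\ell+1}{4\pi}P_\ell(\langle x,x'\rangle)$. The number $N$ of sources, their positions $\xi_k$ and their amplitudes $a_k$ depend on $j$.

\begin{condition}\label{C:noise}
$C_\ell=\ell^{-\gamma}G(\ell)$, where $2<\gamma<4p+2$, $G>0$ and $G(\ell)\to G_0\in(0,\infty)$.
\end{condition}

\begin{condition}\label{C:signal}
$N\to\infty$, $t_NB^{2j}=O(1)$, and $c\le a_k\le B^{Cj}$ for all $k$.
\end{condition}

\section{Filtering and smoothing}\label{S:filter}

The Mexican needlet filter \cite{GM} multiplies the harmonics of degree $\ell$ by
\[
b_\ell=(\lambda_\ell/n^2)^p\,e^{-\lambda_\ell/n^2}.
\]
Let $\sigma^2$ be the variance of the filtered noise. Dividing the filtered observation by $\sigma$ gives
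\[
y=\mu+f,
\]
where $\mu$ is deterministic and $f$ is centred with unit variance. \emph{From now on we regard these as functions on the sphere $\Sp_n$ of radius $n$.} Distances $d$, areas $|\cdot|$ and derivatives refer to $\Sp_n$.

\subsection{The filtered signal}

Let $H_\tau$ be the heat kernel of $\Sp_n$, and put $\tau=1+n^2t_N\in[1,C]$. Then
\[
\mu=\Theta\sum_{k=1}^Na_k\psi_k,\qquad \Theta=n^2/\sigma,\qquad \psi_k=(-\Delta)^pH_\tau(\cdot,\xi_k).
\]
For each $i\ge0$ we have
\begin{equation}\label{eq:psi}
\psi_k(\xi_k)\ge c,\qquad |\nabla^i\psi_k(x)|\le C_i\,e^{-d(x,\xi_k)^2/C}.
\end{equation}
For the first bound, keep the terms $n\le\ell\le2n$ of the series. The second follows from the Gaussian bound $H_s\le Cs^{-1}e^{-d^2/(5s)}$, $0<s\le n^2$, of \cite{LY} and interior estimates for the heat equation.

\subsection{The filtered noise}

Choose an orthonormal frame at $x$ and write $f_x(v)=f(\exp_xv)$, $v\in\R^2$. The law of $f_x$ depends neither on $x$ nor on the frame.

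\begin{lemma}\label{L:noise}
We have $\sigma^2\asymp n^{2-\gamma}$, so that $\Theta\asymp n^{1+\gamma/2}$. Moreover:

(a) On any fixed disc, every moment of every $C^k$ norm of $f_x$ is bounded in $j$.

(b) The covariance of $f_x$ converges locally uniformly, with all derivatives, to that of a stationary Gaussian field $f_\infty$. The variables $\partial^af_\infty(v)$, for distinct pairs $(a,v)$, are linearly independent.

(c) There is $\kappa\in(0,1)$ such that, for $|a|,|a'|\le2$ and $d=d(x,x')$,
\[
|\Cov(\partial^af_x(0),\partial^{a'}f_{x'}(0))|\le C\,(n\sin(d/n))^{-\kappa}.
\]
\end{lemma}

\begin{proof}
The covariance of $f$ is $\sum_\ell w_\ell P_\ell(\cos(d/n))$, where $w_\ell=(2\ell+1)b_\ell^2C_\ell/(4\pi\sigma^2)$. Riemann sums give three facts: $\sigma^2\asymp n^{2-\gamma}$; the probability measure $\sum w_\ell\delta_{\ell/n}$ converges to the law $w$ with density proportional to $s^{4p+1-\gamma}e^{-2s^2}$ on $(0,\infty)$; and $\sum w_\ell(\ell/n)^k$ is bounded for each real $k>\gamma-4p-2$.

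(a) The variances $\E(\Delta^kf)^2=\sum w_\ell(\lambda_\ell/n^2)^{2k}$ are bounded. Apply local elliptic estimates, the Sobolev embedding and the equivalence of Gaussian moments.

(b) The Mehler--Heine formula \cite[Theorem 8.1.1]{Szego} states that $P_\ell(\cos(s/\ell))\to J_0(s)$ locally uniformly. So the covariance of $f_x$ tends to $\int J_0(s|v-v'|)\,w(ds)$. The derivatives converge by (a) and the Arzel\`a--Ascoli theorem. The limit has a positive spectral density, and the functions $\zeta\mapsto\zeta^ae^{i\zeta\cdot v}$ are linearly independent, which gives the second claim.

(c) Take $0<2\kappa<\min(1/2,\,4p+2-\gamma)$. Bernstein's inequality $|P_\ell(\cos\theta)|\le\min(1,(\ell\sin\theta)^{-1/2})$ \cite[Theorem 7.3.3]{Szego} bounds the covariance by
\[
\sum_\ell w_\ell\,(\ell\sin(d/n))^{-2\kappa}\le C(n\sin(d/n))^{-2\kappa}.
\]
Hence $\Gamma(v,v')=\Cov(f_x(v),f_{x'}(v'))$ obeys a bound of the same form for $|v|,|v'|\le1$. By (a) it is bounded in $C^8$. Now use the interpolation inequality $\|\Gamma\|_{C^4}^2\le C\|\Gamma\|_{C^0}\|\Gamma\|_{C^8}$.
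\end{proof}

\section{The multiple testing scheme}\label{S:scheme}

\subsection{The signal and null regions}

\begin{condition}\label{C:tol}
The angular tolerance satisfies $\rho_j\sim j^\nu B^{-j}$ with $\nu>1/2$. The angle between any two sources exceeds $\rho_j$, and
\[
A_j:=4\pi-2\pi(1-\cos\rho_j)N\ge c .
\]
\end{condition}

On $\Sp_n$ the tolerance radius is $\varrho=n\rho_j\sim j^\nu$. The signal region is the union of the caps $B(\xi_k,\varrho)$, and the null region $\D_0$ is its complement. Condition \ref{C:tol} gives
\begin{equation}\label{eq:sizes}
|\D_0|\asymp n^2,\qquad N=o(n^2).
\end{equation}

\begin{remark}\label{rem:hyp}\textbf{[Comparison with the printed hypotheses.]}
The requirements $\gamma<4p+2$, $N\to\infty$ and $A_j\ge c$ appear in the text of \cite{CCFMS}. Its assumptions on the derivatives of $G$ are not needed. There are three other differences.

(1) The filter is printed with $\ell^2$ in place of $\lambda_\ell$. The Gaussian tail bound used there belongs to the filter of \cite{GM}, which is the one above.

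(2) The width is required to satisfy $t_N/B^{2j}\to0$. The approximation of the filtered signal made there needs $t_NB^{2j}\to0$, which Condition \ref{C:signal} includes.

(3) In the proof of \cite[Lemma 5.1]{CCFMS} the leakage of signal into $\D_0$ is estimated by $O(NB^{Cj}j^{2\nu}e^{-j^{2\nu}})$. This presupposes an upper bound on the amplitudes, and for general $B$ it is small only if $\nu>1/2$.
\end{remark}

\subsection{Counting local maxima}

For a smooth Gaussian field $X$, let $M_u(X;D)$ be the number of $x\in D$ with $X(x)>u$, $\nabla X(x)=0$ and $\nabla^2X(x)\prec0$. We allow $u=-\infty$. Put $W_u(s,H)=|\det H|\,\mathbf 1_{\{s>u,\,H\prec0\}}$ and $W_u[x]=W_u(X(x),\nabla^2X(x))$. Writing $p_Y$ for the density of $Y$, define
\begin{align*}
K_1(x)&=p_{\nabla X(x)}(0)\;\E\big[W_u[x]\mid\nabla X(x)=0\big],\\
K_2(x,x')&=p_{\nabla X(x),\nabla X(x')}(0,0)\;\E\big[W_u[x]\,W_u[x']\mid\nabla X(x)=\nabla X(x')=0\big].
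\end{align*}
The Kac--Rice formulae \cite[Theorems 6.2--6.4]{AW} state that
\[
\E M_u=\int_DK_1,\qquad \E[M_u(M_u-1)]=\iint_{D\times D}K_2,
\]
provided the respective densities exist for all $x\ne x'$ in $D$. Critical points are then almost surely nondegenerate \cite[Proposition 6.5]{AW}.

Let $X$ be $f$ or $y$, and let $\Sigma$ be the covariance of the jet $(X,\nabla X,\nabla^2X)(x)\in\R^6$. By Lemma \ref{L:noise}(b), $\Sigma$ has a nondegenerate limit. Let $J(x)$ be the jet multiplied by $\Sigma^{-1/2}$. For $X=f$ it has the standard Gaussian density $\varphi$. Whenever the densities exist,
\begin{equation}\label{eq:omega}
K_1(x)=\int p_{J(x)}\,d\omega_u,\qquad K_2(x,x')=\iint p_{J(x),J(x')}\,d\omega_u\,d\omega_u .
\end{equation}
Here $\omega_u$ is the image under $\Sigma^{-1/2}$ of the measure $(\det\Sigma)^{-1/2}W_u(s,H)\,ds\,\delta_0(dg)\,dH$. It is positive and has polynomial growth, uniformly in $u$ and $j$. Differentiating under the integral therefore gives:
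\begin{equation}\label{eq:shift}
\parbox{0.82\textwidth}{if a centred density in \eqref{eq:omega} has covariance between $I/2$ and $2I$, then shifting its mean by a vector of length $\delta\le1$ changes the integral by $O(\delta)$.}
\end{equation}

\subsection{P-values}

For $X=f$, write $K_1=rF(u)$ with $F(-\infty)=1$. Then $r\asymp1$, and $r_j=n^2r$ is the intensity of maxima on the unit sphere. The function $F=F_j$ is the tail of their height distribution. With $\bar\Phi$ the standard normal tail,
\begin{equation}\label{eq:F}
\bar\Phi(u)\le F(u)\le C\,\bar\Phi(u)^{1/2}.
\end{equation}
Indeed, by isotropy $\nabla f(x)$ is independent of $(f(x),\nabla^2f(x))$. Also $\nabla^2f(x)$ equals $-f(x)\Cov(\nabla f(x))$ plus a matrix independent of $f(x)$. So the height density is the normal density times a positive nondecreasing function, which gives the lower bound. The upper bound is the Cauchy--Schwarz inequality.

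\subsection{The BH algorithm, error and power}

The STEM algorithm gives each local maximum $x$ of $y$ the p-value $F(y(x))$. Let $M$ be the number of these maxima. Let $V(q)$ be the number of those in $\D_0$ with p-value below $q$, and put $m=r|\D_0|\asymp n^2$.

Fix $\alpha\in(0,1)$. Let $\hat k$ be the largest $i$ for which the $i$th smallest p-value is below $i\alpha/M$, or $0$ if there is none. The BH procedure \cite{BH} rejects the p-values below $\hat q=\alpha\hat k/M$. It makes at least $\hat k$ rejections.

At a fixed or random threshold $u$, the False Discovery Proportion is
\[
\mathrm{FDP}(u)=\frac{M_u(y;\D_0)}{M_u(y;\Sp_n)\vee1},
\]
and the FDR is its expectation. The power is the expected fraction of the caps $B(\xi_k,\varrho)$ that contain a maximum above $u$. The subscript BH refers to $u=F^{-1}(\hat q)$.

\section{FDR control and power consistency}\label{S:FDR}

Conditions \ref{C:noise}--\ref{C:tol} are in force throughout this section.

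\subsection{FDR control}

We first show that the signal is negligible in the null region and dominant at the sources.

\begin{lemma}\label{L:null}
At distance at least $\varrho/2$ from all sources, $|\nabla^i\mu|\le n^{-4}$ for $0\le i\le3$. Consequently the field $y$ has $K_1=rF(u)+O(n^{-4})$ on $\D_0$.
\end{lemma}

\begin{proof}
By \eqref{eq:psi} these derivatives are at most $n^Ce^{-\varrho^2/C}$, and $\varrho^2/\log n\to\infty$ since $\nu>1/2$. Then apply \eqref{eq:shift}.
\end{proof}

\begin{lemma}\label{L:signal}
With probability tending to one, $y$ has $N$ distinct local maxima above level $n$, one in each cap $B(\xi_k,\varrho)$, all with p-values below $\alpha/M$. On this event $\hat k\ge N$.
\end{lemma}

\begin{proof}
Cover $\Sp_n$ by $O(n^2)$ unit discs. Lemma \ref{L:noise}(a) with third moments gives $\Prob(\sup|f|>n)=O(1/n)$. Suppose that $\sup|f|\le n$, and recall that $n=o(\Theta)$.

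By \eqref{eq:psi} there is a fixed $R$ such that $\psi_k\le\psi_k(\xi_k)/2$ on the boundary of $B(\xi_k,R)$. These discs are disjoint. On each of them the other sources contribute at most $n^Ce^{-\varrho^2/C}=o(\Theta)$. So $y(\xi_k)$ exceeds both $n$ and all the boundary values of $y$. Hence $y$ has a local maximum above $n$ inside the disc.

Finally, Kac--Rice gives $\E M\le Cn^2(1+\|\mu\|_{C^2})^2\le n^C$. By \eqref{eq:F} and Markov's inequality, $\Prob(MF(n)\ge\alpha)\to0$.
\end{proof}

The next bound is proved in Appendix \ref{A:var}. Its dependence on $q$ matters, because the BH threshold $\hat q$ may be of order $N/n^2$.

\begin{theorem}\label{T:var}
For $n^{-2}\le q\le1$,
\[
\E\Big(\frac{V(q)}{mq}-1\Big)^2\le \frac{C}{mq}+C\,n^{-\kappa}\log n .
\]
\end{theorem}

\begin{lemma}\label{L:unif}
For each $\eta\in(0,1/2)$, with probability tending to one,
\begin{equation}\label{eq:unif}
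|V(q)-mq|\le\eta\,(mq+N)\qquad\text{for all }q\in[0,1].
\end{equation}
\end{lemma}

\begin{proof}
Let $q_i=(1+\eta)^{-i}$, and let $I$ be the first index with $mq_I\le\eta N$. By \eqref{eq:sizes}, $I\ge1$, so $mq_I>\eta N/2\to\infty$. Thus $q_I\ge n^{-2}$ and $I=O(\log n)$. Chebyshev's inequality and a geometric sum give
\[
\sum_{i=0}^I\Prob\big(|V(q_i)-mq_i|>\eta mq_i\big)\le C_\eta\big(N^{-1}+n^{-\kappa}\log^2n\big)\to0 .
\]
Suppose that none of these events occurs. By monotonicity, $|V(q)-mq|\le3\eta mq$ for $q\ge q_I$. For $q<q_I$, both $V(q)$ and $mq$ are at most $2\eta N$. Now replace $\eta$ by $\eta/3$.
\end{proof}

We can now prove the first main theorem of \cite{CCFMS}.

\begin{theorem}\label{T:FDR}
(i) For a fixed threshold $u$,
\[
\mathrm{FDP}(u)\le\frac{A_jr_jF(u)}{A_jr_jF(u)+N}\,(1+o_p(1)).
\]
(ii) For the BH threshold,
\[
\mathrm{FDR}_{\mathrm{BH}}\le\alpha\,\frac{A_jr_j}{A_jr_j+N}+o(1).
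\]
\end{theorem}

\begin{proof}
We have $A_jr_j\asymp n^2$, $N=o(n^2)$ and $F(u)\ge\bar\Phi(u)$. So both fractions tend to one. Since $\mathrm{FDP}\le1$, this proves (i).

For (ii), work on the events of Lemmas \ref{L:signal} and \ref{L:unif}. There $\hat k\ge N$ and $M\ge V(1)\ge(1-2\eta)m$. Substituting $\hat q=\alpha\hat k/M$ in \eqref{eq:unif} gives
\[
\mathrm{FDP}_{\mathrm{BH}}\le\frac{V(\hat q)}{\hat k}\le(1+\eta)\,\alpha\,\frac mM+\eta\,\frac N{\hat k}\le\alpha\,\frac{1+\eta}{1-2\eta}+\eta .
\]
Take expectations, let $j\to\infty$, and then let $\eta\to0$.
\end{proof}

\begin{remark}\textbf{[Moving thresholds.]}
Part (i) has a more informative version. On the same events, for all $u\le n$ simultaneously,
\[
\mathrm{FDP}(u)\le1-\frac N{V(F(u))+N}\le\frac{mF(u)}{mF(u)+N}+\eta .
\]
When the caps are disjoint, $m=A_jr_j$.
\end{remark}

\subsection{Power consistency}

\begin{theorem}\label{T:power}
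The power tends to one, both for a fixed threshold and for the BH threshold.
\end{theorem}

\begin{proof}
On the event of Lemma \ref{L:signal}, either threshold detects all $N$ sources.
\end{proof}

\appendix

\section{Proof of Theorem \ref{T:var}}\label{A:var}

Here $q=F(u)$, the points $x\ne x'$ lie in $\D_0$, and $K_2$ refers to $y$.

\subsection{The long-range bound}

Let $Q=\Cov(J(x),J(x'))$, and let $\varepsilon$ be its operator norm.

\begin{lemma}\label{L:far}
If $\varepsilon\le1/8$, then $K_2(x,x')\le(rq)^2(C/q)^{4\varepsilon}+Cn^{-4}$.
\end{lemma}

\begin{proof}
The covariance of $(J(x),J(x'))$ has its twelve eigenvalues in $[1-\varepsilon,1+\varepsilon]$. By Lemma \ref{L:null} and \eqref{eq:shift}, we may replace $y$ by $f$ at a cost of $Cn^{-4}$. Since $1/(1+\varepsilon)\ge1-\varepsilon$, the joint density at $(a,a')$ is then at most
\[
(1-\varepsilon)^{-6}\;e^{\varepsilon|a|^2/2}\varphi(a)\;e^{\varepsilon|a'|^2/2}\varphi(a').
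\]
Now $\pi_u=\varphi\,\omega_u/(rq)$ is a probability measure, and $s\mapsto s^{2\varepsilon}$ is concave. By Jensen's inequality,
\[
\int e^{\varepsilon|a|^2/2}\,d\pi_u\le\Big(\int e^{|a|^2/4}\,d\pi_u\Big)^{2\varepsilon}\le(C/q)^{2\varepsilon}.
\]
Insert these bounds in \eqref{eq:omega} and use $(1-\varepsilon)^{-6}\le e^{8\varepsilon}$.
\end{proof}

\subsection{The short-range bound}

\begin{lemma}\label{L:near}
Fix $L$. If $d(x,x')\le L$, then $K_2(x,x')$ is defined and is at most $C_L\,q$.
\end{lemma}

\begin{proof}
Write $x'=\exp_x(se)$ with $|e|=1$, and let $g=y\circ\exp_x$ on the disc of radius $L$. Working in this chart changes $K_2$ by a bounded factor. Put
\[
U=\frac{g(0)+g(se)}2,\qquad Z=\Big(\nabla g(0),\ \int_0^1\nabla^2g(\theta se)\,e\,d\theta\Big).
\]
For $s>0$ the integral equals $(\nabla g(se)-\nabla g(0))/s$. So $Z=0$ exactly when both points are critical.

First replace $g$ by $f_\infty$ and let $(s,e)$ range over the compact set $[0,L]\times\Sp^1$. By Lemma \ref{L:noise}(b), $Z$ is always nondegenerate. Also $\Var(U\mid Z)<1$. For $s>0$ this holds because $\Var U<1$, and for $s=0$ because $\Cov(g,\partial_e^2g)=-\Var(\partial_eg)\ne0$. By compactness and the convergence of covariances, there is $\delta\in(0,1)$ such that the original field satisfies
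\[
\Cov Z\succeq\delta I,\qquad\Var(U\mid Z)\le1-\delta .
\]
In particular, the density of $(\nabla g(0),\nabla g(se))$ at zero is $s^{-2}p_Z(0)\le Cs^{-2}$.

When $Z=0$, the vectors $\nabla^2g(0)e$ and $\nabla^2g(se)e$ have length at most $Cs\|g\|_{C^3}$. So each Hessian determinant is at most $Cs\|g\|_{C^3}^2$ in absolute value, and the powers of $s$ cancel:
\[
K_2\le C\,\E\big[\|g\|_{C^3}^4\mathbf 1_{\{U>u\}}\mid Z=0\big].
\]
The conditioned field has the law of $g-\Cov(g,Z)(\Cov Z)^{-1}Z$. By Lemmas \ref{L:noise}(a) and \ref{L:null}, its $C^3$ norm has bounded moments and its mean is at most $1$ in absolute value. H\"older's inequality now gives
\[
K_2\le C\,\Prob(U>u\mid Z=0)^{1-\delta/2}\le C\exp\Big(-\frac{1-\delta/2}{1-\delta}\cdot\frac{(u-1)_+^2}2\Big)\le C\,\bar\Phi(u).
\]
By \eqref{eq:F}, this is at most $Cq$.
\end{proof}

\subsection{Conclusion}

Split $\D_0$ among the eight octants of the sphere. Let $D$ be one piece and $V_D=M_u(y;D)$. Two points of $D$ are at distance $d\le\pi n/2$, so Lemma \ref{L:noise}(c) gives $\varepsilon\le Cd^{-\kappa}$. Fix $L\ge1$ so that $\varepsilon\le1/8$ for $d\ge L$. The two lemmas give
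\[
K_2-(rq)^2\le Cn^{-4}+
\begin{cases}
Cq,& d\le L,\\
Cq^{3/2},& L<d\le Lq^{-1/4},\\
Cq^2d^{-\kappa}\log n,& d>Lq^{-1/4}.
\end{cases}
\]
In the last case $\varepsilon\log(C/q)\le Cq^{\kappa/4}\log(C/q)$ is bounded, so $(C/q)^{4\varepsilon}-1\le C\varepsilon\log n$.

For fixed $x$, each of the first two ranges contributes $O(q)$ to the integral over $x'$. By Lemma \ref{L:null}, $\E V_D=rq|D|+O(n^{-2})$. As $n^2q\ge1$, it follows that
\[
\E(V_D-rq|D|)^2\le Cn^2q+\iint_{D\times D}\big(K_2-(rq)^2\big)\le Cn^2q+Cq^2n^{4-\kappa}\log n .
\]
Add the eight pieces by Minkowski's inequality, and divide by $(mq)^2\asymp n^4q^2$. \qed

\section{Two complements}\label{A:comp}

\subsection{Smaller tolerance radii}

\begin{proposition}
Let $p=1$ and $0<\nu\le1/2$, the other conditions being unchanged. If the amplitudes are bounded and $N=o(j^{-25}B^{2j})$, then Theorems \ref{T:FDR} and \ref{T:power} still hold.
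\end{proposition}

\begin{proof}
In Lemma \ref{L:signal} the other sources still contribute $o(\Theta)$, by \eqref{eq:psi} and their $\varrho$-separation. So that lemma and Theorem \ref{T:power} hold. Theorem \ref{T:FDR}(i) is unchanged.

Let $\D^*$ be the set of points at distance at least $j$ from all sources. The proof of Theorem \ref{T:FDR}(ii) applies to $\D^*$. It gives $M\ge cn^2$ with probability tending to one, and at most $(\alpha+o_p(1))\hat k$ rejections in $\D^*$. It remains to show that $V'(\hat q)/\hat k\to0$ in probability, where $V'$ counts maxima in $\D_0\setminus\D^*$. This set has area at most $\pi j^2N$.

We use the short-time expansion of the heat kernel \cite[Theorem 2.30]{BGV}. For any $K$ and $d\le j$, it gives $H_\tau=(4\pi\tau)^{-1}e^{-d^2/(4\tau)}(1+O(j/n))+O(n^{-K})$, with the same bounds on derivatives of the error terms. Hence, for $\varrho\le d(x,\xi_k)=d\le j$,
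\[
\psi_k\le-c\,d^2e^{-d^2/(4\tau)}+O(n^{-K}),\qquad|\nabla^2\psi_k|\le Cd^4e^{-d^2/(4\tau)}+O(n^{-K}).
\]
More distant sources are negligible by \eqref{eq:psi}. Taking $K$ large, we get $\mu\le1/2$ and $|\nabla^2\mu|\le Cj^2(1-\mu)$ on $\D_0$. If $q=F(u)\le\alpha$, then $u$ is bounded below by \eqref{eq:F}, and the Cauchy--Schwarz inequality gives
\[
K_1\le Cj^4(1-\mu)^2\,\bar\Phi(u-\mu)^{1/2}\le Cj^4\,\bar\Phi(u)^{1/3}.
\]
So $\E V'(q)\le Cj^6Nq^{1/3}$ for $q\le\alpha$. Now either $\hat q\le j^{-19}$, or $\hat k\ge Mj^{-19}$. Therefore, with probability tending to one,
\[
\frac{V'(\hat q)}{\hat k}\le\frac{V'(j^{-19})}N+\frac{V'(\alpha)}{cn^2j^{-19}},
\]
and the expectation of the right side tends to zero.
\end{proof}

\subsection{The variance at a fixed level}

Theorem 5.5 of \cite{CCFMS} states that $\Var M_u(f;\Sp_n)=O(j^2B^{2j})$. We did not need this bound. For $\gamma\le4p+1$ it can be improved as follows; we make no claim about it for larger $\gamma$.

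\begin{proposition}
Uniformly in $u$, $\Var M_u(f;\Sp_n)$ is $O(B^{2j})$ if $\gamma<4p+1$, and $O(jB^{2j})$ if $\gamma=4p+1$.
\end{proposition}

\begin{proof}
Call a pair of points exceptional if $n\sin(d/n)\le L$. Choose $L$ so that $\varepsilon\le1/8$ for all other pairs. The exceptional pairs are covered by $O(n^2)$ products of unit discs. By Lemma \ref{L:near} for $\mu=0$ and the Cauchy--Schwarz inequality, they contribute $O(n^2)$ to the second moment.

For the other pairs, expand the density in \eqref{eq:omega} to first order in $Q$:
\[
K_2-(rq)^2=\Cov(T(x),T(x'))+O(\varepsilon^2),\qquad T(x)=J(x)\cdot\int a\,\varphi(a)\,\omega_u(da).
\]
The linear form $T$ has bounded coefficients and is invariant under rotations of the frame. It is therefore a combination of $f$ and $\Delta f$, and $\int_{\Sp_n}T=0$. So the covariance term integrates to zero over all pairs, and to $O(n^2)$ over the non-exceptional ones.

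Finally, apply Parseval's identity to the $H^2$ norm of $x'\mapsto\Cov(J(x),f(x'))$:
\[
\int_{\Sp_n}\varepsilon^2\,dx'\le C\sum_{\ell\ge1}\Big(1+\frac{\lambda_\ell}{n^2}\Big)^4\,\frac{n^2w_\ell^2}{\ell}\le C\sum_{\ell\ge1}\frac1\ell\Big(\frac\ell n\Big)^{2(4p+1-\gamma)}e^{-\ell^2/n^2}.
\]
This is $O(1)$ if $\gamma<4p+1$ and $O(\log n)$ if $\gamma=4p+1$. Integrating over $x$ completes the proof.
\end{proof}

\end{document}
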